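\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Fe}{F^e_*}
\newcommand{\FA}{\alpha_F}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Positivity of the limit $F$-signature via derivations]{On Positivity of the Limit $F$-signature via Ordinary Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
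We give a short proof that the reductions modulo large primes of a complex KLT singularity have uniformly positive $F$-signature. Liu and Pande proved this for non-weakly exceptional threefold singularities. Ajit--Apsley and Luo--Polstra then proved it in general, using formal Taylor expansions. Our argument replaces these expansions by the Leibniz rule and the iteration of a single Frobenius splitting. It works for pairs in every dimension, and it also bounds the Frobenius-alpha invariant of log Fano pairs directly.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a local ring of a variety in characteristic $p>0$. Its \emph{$F$-signature} $s(R)$ is the limiting proportion of free summands in $\Fe R$ as $e\to\infty$ \cite{HL02,Tuc12}. This number is nonzero if and only if $R$ is strongly $F$-regular \cite{AL03}. A complex Kawamata log terminal (KLT) singularity has strongly $F$-regular reductions modulo large primes \cite{Tak04}, so each of these reductions has positive $F$-signature. Carvajal-Rojas, Schwede and Tucker asked whether one lower bound serves for all of them \cite[Question 5.9]{CRST18}.

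\begin{conj}\label{conj:local}
If $R$ is a complex KLT singularity, then its reductions $R_p$ satisfy
\[\liminf_{p\to\infty}s(R_p)>0.\]
\end{conj}

Takagi and Yamaguchi verified this for pure subrings of regular local rings \cite{TY25}. Liu and Pande \cite{LP26} approached it through a global version, stated in terms of the \emph{Frobenius-alpha invariant} $\FA$ of \cite{Pan23}.

\begin{conj}\label{conj:global}
If $(X,\Delta)$ is a complex log Fano pair, then its reductions satisfy
\[\liminf_{p\to\infty}\FA(X_p,\Delta_p)>0.\]
\end{conj}

Both conjectures are now theorems; see Section \ref{subsec:earlier}. The purpose of this paper is to give a more elementary proof of them, in the following strong form.

\begin{thm}\label{thm:main}
Let $(X,\Delta)$ be a KLT pair of dimension $d\geq1$ over $\C$. Assume that $X$ is affine or that $(X,\Delta)$ is log Fano. Let $(X_A,\Delta_A)$ be any model of the pair over a finitely generated $\Z$-algebra $A\subset\C$. Then there are a constant $C>0$ and a dense open set $U\subset\Spec A$ such that, for every closed point $b\in U$:
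\begin{enumerate}
\item in the affine case, $s(\cO_{X_b,y},\Delta_b)\geq C$ for all points $y\in X_b$;
\item in the log Fano case, $\FA(X_b,\Delta_b)\geq C$.
\end{enumerate}
In particular, Conjectures \ref{conj:local} and \ref{conj:global} hold.
\end{thm}

\subsection{Threefold singularities and hypersurfaces}
The main results of Liu and Pande are special cases of Theorem \ref{thm:main}.

\begin{cor}[cf.\ {\cite[Theorems 1.4 and 1.5]{LP26}}]
Conjecture \ref{conj:local} is true for non-weakly exceptional KLT singularities of dimension three. Conjecture \ref{conj:global} is true for log Fano pairs whose Tian alpha-invariant is less than $1$.
\end{cor}

In \cite{LP26} these statements are obtained from the minimal model program and $F$-adjunction, and the second is in general conditional on Conjecture \ref{conj:global} in one dimension less. Theorem \ref{thm:main} also contains the positivity statements of \cite[Theorems 1.7 and 1.8]{LP26}, for Fano varieties with toric degenerations and for hypersurfaces of low degree. We do not revisit the other topics of that paper, namely the construction of the degenerations, $F$-regularity for $p>5$, and the comparison with the normalized volume.

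\subsection{Earlier proofs}\label{subsec:earlier}
Conjecture \ref{conj:local} was proved independently by Ajit and Apsley \cite{AA26} and by Luo and Polstra \cite{LuoP26}. Conjecture \ref{conj:global} is deduced in \cite{AA26} by passing to the cone and applying \cite[Lemma 3.7]{LP26}. Trung and Truong \cite{TT26} subsequently obtained bounds in terms of the normalized volume and the stability threshold, as consequences of a longer argument proving a conjecture of Li, Liu and Xu.

The proof closest to ours is \cite[Section 2]{AA26}, and we share its outline. One differentiates a polynomial in $d$ coordinates until it becomes a constant, absorbs the resulting poles into a fixed divisor, and counts polynomials. A polynomial of degree comparable to $p^e$ may have all its partial derivatives equal to zero, so \cite{AA26} uses Hasse--Schmidt operators of unbounded order. Most of the work there goes into these operators. They are built from a separable Noether normalization by formal \'etaleness, and their poles are bounded by solving power series equations with Hensel's lemma. In \cite[Lemma 3.1]{LuoP26} the formal implicit function theorem plays the same role.

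Our contribution is to show that this whole construction can be omitted. We use only ordinary derivations, whose poles are bounded by one application of the Leibniz rule. No divided powers, power series or lifting theorems appear. The local case needs no Noether normalization, and the bound on $\FA$ needs neither cones nor a comparison with the $F$-signature. The price is that our estimate in characteristic $p$, unlike those of \cite{AA26,LuoP26}, requires $p$ to be large. This is no loss for Theorem \ref{thm:main}.

\subsection{Proof strategy}
Differentiate a polynomial for as long as it stays nonzero. This stops after at most $d(p-1)$ steps, \emph{whatever the degree}, and what remains is a $p$-th power. A Frobenius splitting $\sigma$ extracts its $p$-th root, and we start again. So a nonzero polynomial of degree less than $\varepsilon p^e$, where $\varepsilon\leq 1$, is sent to a nonzero constant by a map of the form
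\[\sigma\,\partial^{a_1}\,\sigma\,\partial^{a_2}\cdots\sigma\,\partial^{a_e},\]
where the $\partial^{a_j}$ are products of partial derivatives. Each derivative creates a pole of bounded order, but each $\sigma$ divides pole orders by $p$. The poles therefore do not accumulate, and the last $\sigma$ only has to absorb a pole of order $O(\varepsilon p+d)$ along a fixed divisor. The KLT condition provides such a $\sigma$, with $\varepsilon$ independent of $p$.

The two operations being alternated are standard. For the action of differential operators on splitting ideals, see \cite[Section 5]{BJN19}. For an earlier use of one splitting to bound the $F$-signature in a fixed characteristic, see \cite[Section 5.1]{PT18}.

\section{Preliminaries}

We follow \cite{KM98} for KLT pairs, with boundaries always effective $\Q$-divisors. A \emph{log Fano} pair is a projective KLT pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. In Sections \ref{subsec:split} and \ref{subsec:sig}, $X$ is a normal, geometrically integral variety of dimension $d$ over a perfect field $k$ of characteristic $p>0$. We write $K$ for its function field, and $\Delta$ is an effective $\Q$-divisor on $X$.

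\subsection{$F$-splitting and the $\FA$-invariant}\label{subsec:split}
An additive map $\varphi\colon K\to K$ is \emph{$p^{-e}$-linear} if $\varphi(u^{p^e}v)=u\varphi(v)$ for all $u,v\in K$. For a Weil divisor $D$, the homomorphisms $\Fe\cO_X(D)\to\cO_X$ are exactly the $p^{-e}$-linear maps with $\varphi(\cO_X(D))\subset\cO_X$. By normality, such inclusions can be checked at the generic points of prime divisors.

\begin{defi}
For $e\geq1$ and a Weil divisor $D$, put
\[\Sigma_e(D)=\{u\in K \mid \varphi(u)=1\text{ for some }\varphi\in\Hom(\Fe\cO_X(D),\cO_X)\}.\]
\end{defi}

This set is stable under multiplication by $k^\times$, and $\Sigma_e(D')\subset\Sigma_e(D)$ whenever $D\leq D'$. For effective $D$, the condition $1\in\Sigma_e(D)$ says that $\cO_X\to\Fe\cO_X(D)$ splits. The usual definitions therefore read as follows.

\begin{defi}[\cite{SS10,Pan23}]
The pair $(X,\Delta)$ is \emph{globally sharply $F$-split} if $1\in\Sigma_e(\lceil(p^e-1)\Delta\rceil)$ for some $e\geq1$. It is \emph{globally $F$-regular} if for each effective Weil divisor $E$ there is an $e\geq1$ with $1\in\Sigma_e(\lceil(p^e-1)\Delta\rceil+E)$. For a globally $F$-regular log Fano pair, $\FA(X,\Delta)$ is the supremum of the rational $\lambda\geq0$ such that $(X,\Delta+\lambda\Gamma)$ is globally $F$-regular for all effective $\Gamma\sim_\Q-(K_X+\Delta)$.
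\end{defi}

\subsection{$F$-signature}\label{subsec:sig}

\begin{defi}[{\cite[Section 3]{BST12}}]
Let $y\in X$ be a point with local ring $(R,\fm)$. Set
\[I_e^\Delta=\{u\in R\mid\varphi(u)\in\fm\text{ for all }\varphi\in\Hom_R(\Fe R(\lceil(p^e-1)\Delta\rceil),R)\}\]
and $a_e(y)=\dim_{R/\fm}\Fe(R/I_e^\Delta)$. The \emph{$F$-signature} is $s(R,\Delta)=\lim_{e\to\infty}a_e(y)/p^{ed}$.
\end{defi}

If $y$ is a $k$-rational point, then $a_e(y)=\dim_kR/I_e^\Delta$.

\begin{rem}\label{rem:basechange}
Suppose $X$ is affine. Choose generators $u_i$ of $\Fe\cO_X$ and $\varphi_j$ of $\Hom(\Fe\cO_X(\lceil(p^e-1)\Delta\rceil),\cO_X)$. Then $a_e(y)$ is the rank at $y$ of the matrix $(\varphi_j(u_i))$. Hence a lower bound for the $F$-signature at all closed points holds at all points.

For any $X$, since $k$ is perfect, base change to $\bar k$ commutes with $\Fe$, with $\Hom$ and with rounding of divisors. It therefore changes neither these ranks nor whether a map $\cO_X\to\Fe\cO_X(D)$ splits. So global sharp $F$-splitting passes to $\bar k$, and lower bounds for $s$ and $\FA$ may be proved over $\bar k$.
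\end{rem}

\subsection{Reduction to characteristic $p\gg0$}
A \emph{model} of a complex pair $(X,\Delta)$ is a flat family $(X_A,\Delta_A)$ of finite type over a finitely generated $\Z$-algebra $A\subset\C$, whose base change to $\C$ is $(X,\Delta)$. We write $(X_b,\Delta_b)$ for the fiber over a closed point $b\in\Spec A$. A statement holds for \emph{general} $b$ if it holds for all closed points of a dense open set. Such a set has closed points of every sufficiently large characteristic. For general $b$, the fiber $X_b$ is normal and geometrically integral of dimension $\dim X$, and it is affine or projective if $X$ is.

The only substantial result we quote is the classical comparison between KLT and $F$-regular pairs. It gives no uniform bound, and we apply it to one fixed pair.

\begin{thm}[{\cite[Theorem 3.2 and Corollary 3.4]{Tak04}, \cite[Theorem 5.1]{SS10}}]\label{thm:input}
Let $(X,\Theta)$ be an affine KLT pair or a log Fano pair over $\C$, and fix a model. Then $(X_b,\Theta_b)$ is globally $F$-regular, and in particular globally sharply $F$-split, for general $b$.
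\end{thm}

\section{Inductive step}

Let $X$ be a normal variety with function field $K$ over an algebraically closed field $k$ of characteristic $p>0$. Suppose we are given an effective Weil divisor $H$, elements $x_1,\dots,x_d\in K$, and $k$-derivations $\partial_1,\dots,\partial_d$ of $K$ such that
\begin{equation}\label{eq:setup}
\partial_ix_j=\delta_{ij}\qquad\text{and}\qquad\partial_i(\cO_X)\subset\cO_X(H).
\end{equation}
For $f\in k[T_1,\dots,T_d]$, write $f(x)=f(x_1,\dots,x_d)\in K$. The chain rule gives $\partial_i(f(x))=(\partial f/\partial T_i)(x)$.

\begin{thm}\label{thm:charp}
Let $\Delta$ be a $\Q$-divisor with $0\leq\Delta\leq H$, and let $\varepsilon\in(0,1]$ be rational. Assume that $(X,\Delta+4\varepsilon H)$ is globally sharply $F$-split and that $\varepsilon p\geq2d+9$. Then
\[f(x)\in\Sigma_e\bigl(\lceil p^e(\Delta+\varepsilon H)\rceil\bigr)\]
for every $e\geq1$ and every nonzero polynomial $f$ of degree less than $\varepsilon p^e$.
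\end{thm}

The proof is an induction on $e$, based on the following two rules.

\begin{lem}\label{lem:rules}
Let $D$ be a Weil divisor supported on $H$, let $e\geq1$, and let $u\in K$.
\begin{enumerate}
\item If $\partial_iu\in\Sigma_e(D+2H)$, then $u\in\Sigma_e(D)$.
\item If $1\in\Sigma_1(0)$ and $u\in\Sigma_e(D)$, then $u^p\in\Sigma_{e+1}(pD)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be the local ring of a prime divisor $P$, with uniformizer $z$. The stalk of $\cO_X(D)$ there is $z^mV$ for some $m\in\Z$. Let $h$ be the coefficient of $P$ in $H$.

(1) For $v\in V$ we have
\[\partial_i(z^mv)=z^m\partial_iv+mz^{m-1}v\,\partial_iz.\]
If $h\geq1$, this has order at least $m-1-h\geq m-2h$. If $h=0$, then $m=0$ and it lies in $V$. Thus $\partial_i(\cO_X(D))\subset\cO_X(D+2H)$. Now take $\varphi\colon\Fe\cO_X(D+2H)\to\cO_X$ with $\varphi(\partial_iu)=1$. Derivations are linear over $p$-th powers, so $\varphi\circ\partial_i$ is $p^{-e}$-linear. It maps $\cO_X(D)$ into $\cO_X$ and $u$ to $1$.

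(2) Take $\sigma\colon F_*\cO_X\to\cO_X$ with $\sigma(1)=1$, so that $\sigma(u^p)=u$. Since $\sigma(z^{pm}V)=z^m\sigma(V)\subset z^mV$, we have $\sigma(\cO_X(pD))\subset\cO_X(D)$. If $\varphi\colon\Fe\cO_X(D)\to\cO_X$ sends $u$ to $1$, then $\varphi\circ\sigma\colon F^{e+1}_*\cO_X(pD)\to\cO_X$ sends $u^p$ to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
Put $n=\lceil\varepsilon p\rceil\leq p$ and $D=\lceil p\Delta\rceil+nH$.

\medskip
\noindent\textbf{Step 1: One splitting of the first Frobenius.}
Set $\Theta=\Delta+4\varepsilon H$ and $M=D+2(n+d)H$. From $\Delta\leq H$ we get $\lceil p\Delta\rceil\leq(p-1)\Delta+2H$. The bound on $p$ gives $3n+2d+2\leq3\varepsilon p+2d+5\leq4\varepsilon(p-1)$. Together these show that $M\leq(p-1)\Theta$.

By hypothesis, for some $r\geq1$ there is a map $\psi\colon F^r_*\cO_X(\lceil(p^r-1)\Theta\rceil)\to\cO_X$ with $\psi(1)=1$. Since $p^{r-1}M\leq(p^r-1)\Theta$, the $p^{-1}$-linear map $u\mapsto\psi(u^{p^{r-1}})$ sends $\cO_X(M)$ into $\cO_X$. Hence
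\begin{equation}\label{eq:first}
1\in\Sigma_1\bigl(D+2(n+d)H\bigr)\subset\Sigma_1(0).
\end{equation}

\medskip
\noindent\textbf{Step 2: Induction on $e$.}
We claim that
\begin{equation}\label{eq:claim}
f(x)\in\Sigma_e(p^{e-1}D+2dH)\quad\text{whenever }f\neq0\text{ and }\deg f<np^{e-1}.
\end{equation}
This implies the theorem, because $np^{e-1}\geq\varepsilon p^e$ and $p^{e-1}D\geq\lceil p^e(\Delta+\varepsilon H)\rceil$.

Choose a nonzero iterated partial derivative of $f$ of the largest possible order $\ell\geq0$. Then $\ell\leq\deg f$. Also $\ell\leq d(p-1)$, because the operators $\partial/\partial T_i$ commute and $(\partial/\partial T_i)^p=0$. By maximality, the chosen derivative is killed by every $\partial/\partial T_i$. It therefore equals $g^p$ for a nonzero polynomial $g$ with $\deg g\leq(\deg f)/p$.

Suppose $e=1$. Then $\deg f<n\leq p$, so $g$ is a nonzero constant and $\ell<n$. By \eqref{eq:first}, $g^p\in\Sigma_1(D+2(n+d)H)$. Applying Lemma \ref{lem:rules}(1) $\ell$ times gives
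\[f(x)\in\Sigma_1\bigl(D+2(n+d-\ell)H\bigr)\subset\Sigma_1(D+2dH).\]

Suppose $e\geq2$. By induction, $g(x)\in\Sigma_{e-1}(p^{e-2}D+2dH)$. By Lemma \ref{lem:rules}(2), $g(x)^p\in\Sigma_e(p^{e-1}D+2dpH)$. Applying Lemma \ref{lem:rules}(1) $\ell$ times, and using $dp-\ell\geq d$, gives
\[f(x)\in\Sigma_e\bigl(p^{e-1}D+2(dp-\ell)H\bigr)\subset\Sigma_e(p^{e-1}D+2dH).\]
This proves \eqref{eq:claim}.
\end{proof}

\section{Lim-inf $F$-signature and $\FA$-invariant}

It remains to choose the data \eqref{eq:setup} over $\C$, reduce them modulo $p$, and read off the two bounds.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first two steps are common to both cases.

\medskip
\noindent\textbf{Step 1: Choices over $\C$.}
In the affine case, let $x_1,\dots,x_d$ be regular functions forming a transcendence basis of $\C(X)$. In the log Fano case, fix a finite surjection $\pi\colon X\to\PP^d$. Let $x_1,\dots,x_d$ be the pullbacks of the affine coordinates, and let $L$ be the pullback of the hyperplane at infinity.

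In characteristic zero, the derivations $\partial/\partial x_i$ of $\C(x_1,\dots,x_d)$ extend to derivations $\partial_i$ of $\C(X)$. On an affine chart, $c\,\partial_i$ preserves the coordinate ring as soon as $c$ clears the denominators of the values of $\partial_i$ on a finite set of algebra generators. As $X$ is quasi-projective, there is thus an effective Cartier divisor $H$ satisfying \eqref{eq:setup}. Enlarge $H$ so that $H\geq\Delta$, and also $H\geq L$ in the log Fano case.

Finally, fix a rational $\varepsilon\in(0,1]$ so small that $(X,\Delta+4\varepsilon H)$ is KLT \cite[Corollary 2.35]{KM98}. In the log Fano case, require also that $-(K_X+\Delta+4\varepsilon H)$ be ample.

\medskip
\noindent\textbf{Step 2: Passing to characteristic $p$.}
By Remark \ref{rem:basechange}, it suffices to prove the bounds on the geometric fibers over general closed points. We may then replace $A$ by a finitely generated extension $A'\subset\C$. Indeed, by Chevalley's theorem, the image of a dense open set $U'\subset\Spec A'$ contains a dense open set $U\subset\Spec A$. Each closed point of $U$ lies under a closed point of $U'$ with the same geometric fiber.

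So we may assume that $H$, the $x_j$, the homomorphisms $\Omega_X\to\cO_X(H)$ defining the $\partial_i$, and (in the log Fano case) $\pi$ are all defined over $A$. For general $b$, the relations \eqref{eq:setup} and the inequalities between divisors in Step 1 hold on the fiber, the map $\pi_b$ is finite and surjective, and the residue characteristic satisfies $\varepsilon p\geq2d+9$. By Theorem \ref{thm:input}, $(X_b,\Delta_b+4\varepsilon H_b)$ is also globally sharply $F$-split.

Fix such a $b$. From now on, $X,\Delta,H,\dots$ denote the data on the geometric fiber, over $k=\overline{\kappa(b)}$. Theorem \ref{thm:charp} applies to them, and $\varepsilon$ does not depend on $b$. We write $q=p^e$.

\medskip
\noindent\textbf{Step 3: The $F$-signature.}
Suppose $X$ is affine, and let $R$ be the local ring at a closed point $y$. We count as in \cite[Proposition 2.10]{AA26}. If $f$ is a nonzero polynomial of degree less than $\varepsilon q$, then $f(x)\in R\setminus I_e^\Delta$ by Theorem \ref{thm:charp}. So the space of polynomials of degree less than $\varepsilon q$ injects into $R/I_e^\Delta$, and
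\[a_e(y)\geq\binom{\lceil\varepsilon q\rceil-1+d}{d}\geq\frac{(\varepsilon q)^d}{d!}.\]
Hence $s(R,\Delta)\geq\varepsilon^d/d!$. By Remark \ref{rem:basechange}, this proves (1) with $C=\varepsilon^d/d!$.

\medskip
\noindent\textbf{Step 4: The $\FA$-invariant.}
Suppose we are in the log Fano case, and write $\deg G=G\cdot L^{d-1}$ for a $\Q$-divisor $G$. We claim that $(X,\Delta+\Gamma)$ is globally $F$-regular for every effective $\Q$-divisor $\Gamma$ with $\deg\Gamma<\varepsilon$. We pass from divisors to polynomials by pushing forward along $\pi$; compare the use of field norms in \cite[Section 3]{LuoP26}.

Let $E$ be an effective Weil divisor, and put $G=\lceil q\Gamma\rceil+E$ and $m=\deg G$. Since $m=q\deg\Gamma+O(1)$, we can fix $e$ with $m<\varepsilon q$. The effective divisor $\pi_*G$ on $\PP^d$ has degree $m$. Let $f$ be its dehomogenized equation, a nonzero polynomial of degree at most $m$. Because $\pi$ is finite,
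\[G\leq\pi^*\pi_*G=\Div f(x)+mL\leq\Div f(x)+mH.\]
Consequently,
\[N:=\lceil(q-1)(\Delta+\Gamma)\rceil+E\leq\lceil q\Delta\rceil+G\leq\lceil q(\Delta+\varepsilon H)\rceil+\Div f(x).\]
Theorem \ref{thm:charp} gives $\varphi\colon\Fe\cO_X(\lceil q(\Delta+\varepsilon H)\rceil)\to\cO_X$ with $\varphi(f(x))=1$. The map $u\mapsto\varphi(f(x)u)$ then sends $\cO_X(N)$ into $\cO_X$ and $1$ to $1$. This proves the claim.

The positive number $\nu=-(K_X+\Delta)\cdot L^{d-1}$ is the same on the general fiber as over $\C$. If $\Gamma\sim_\Q-(K_X+\Delta)$ is effective and $0\leq\lambda<\varepsilon/\nu$ is rational, then the claim applies to $\lambda\Gamma$. Hence $\FA(X,\Delta)\geq\varepsilon/\nu$, which proves (2) with $C=\varepsilon/\nu$.
\end{proof}

\begin{rem}
The precise forms of the conjecture in \cite[Conjectures 3.5 and 3.6]{LP26} also ask for a bound on the $F$-signature of a log Fano pair. By definition, this is a fixed multiple of the $F$-signature at the vertex of the cone with respect to a Cartier multiple of $-(K_X+\Delta)$. That cone is an affine KLT pair \cite[Lemma 3.1]{Kol13}, and its formation commutes with general reduction. So Theorem \ref{thm:main}(1) supplies this bound too. All four conclusions of \cite[Theorem 6.1]{LP26} therefore hold, with no inductive hypothesis and no restriction on the alpha-invariant.
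\end{rem}

\end{document}
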